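\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\C{\mathbb C}
\newcommand\vq{\boldsymbol q}
\newcommand\vp{\boldsymbol p}
\newcommand\vd{\boldsymbol d}
\newcommand\rmi{\mathrm i}

\title{Poles and Integrability Analysis of Homogeneous Rational Potentials in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider natural Hamiltonian systems with $n$ degrees of freedom and a
homogeneous rational potential of degree $k\neq-2$. For $n=2$, Studzi\'nski and
Przybylska showed that, under non-degeneracy assumptions, an integrable
potential with given degrees of numerator and denominator has finitely many
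possible Hessian spectra at its Darboux points. We work at the poles of the
potential instead, and obtain the potentials themselves for every $n$.

If the system is Liouville integrable with rational first integrals, then every
non-isotropic polar hypersurface is a hyperplane, and the principal part of the
potential along it belongs to an explicit list. This classifies the integrable
non-polynomial potentials without isotropic poles: all complex ones for
$k\neq-3$, and all real or planar ones for $k=-3$. The real ones are orthogonal
sums of blocks of four kinds. In every dimension, the normalised Hessian
eigenvalues of the classified potentials lie in $\{0,1,k-1,k+2\}$, with the
single further value $-7/3$ for $k=-3$.
\end{abstract}

\section{Introduction and main results}

The systems studied here have the Hamiltonian
\begin{equation}
 H=\tfrac12|\vp|^2+V(\vq),\qquad (\vq,\vp)\in\C^{2n},\quad n\geq2,
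\end{equation}
where $V=W/U$ is a quotient of coprime homogeneous polynomials and has degree
$k$. A dot denotes the standard bilinear form, and $|a|^2=a\cdot a$. We call $V$
\emph{integrable} if the system has $n$ independent commuting rational first
integrals.

The usual approach starts from a proper Darboux point, that is, a solution of
$\nabla V(\vd)=\gamma\vd\neq0$. For $k\neq0,\pm2$, Morales-Ruiz and Ramis
\cite{MR} proved that integrability confines the eigenvalues of
$\gamma^{-1}V''(\vd)$ to an infinite table. For generic polynomial potentials,
relations between different Darboux points reduce this table to a finite set
\cite{MP05,P09}.

Studzi\'nski and Przybylska \cite{SP} extended this to rational potentials with
$n=2$. Suppose that the proper Darboux points are simple, that $U$ has no factor
$q_2\pm\rmi q_1$, and that $W$ has no repeated such factor. They proved that the
non-trivial eigenvalues then satisfy $\sum_i(\lambda_i-1)^{-1}=-1$, and they gave
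a modified relation allowing most such factors. They deduced that only finitely
many spectra are admissible for given degrees of $W$ and $U$. They proposed this
as the basis of a classification, and pointed out that indeterminacy points are
an obstacle for $n\geq3$.

Later, Combot treated multiple Darboux points in the plane \cite{Cmult}, and
planar potentials of degree $-1$ with small eigenvalues \cite{Cminus}. Bostan,
Combot and Safey El Din \cite{BCS} turned the planar relation into an algorithm
that gives necessary conditions for a prescribed family. Combot, Maciejewski and
Przybylska \cite{CMP} obtained further planar obstructions from weighted
dominant terms of the potential. We know of no published classification that
allows denominators of arbitrary degree and arbitrary $n$.

A \emph{polar component} of $V$ is the zero set $\Sigma$ of an irreducible factor
$U_1$ of $U$. Its \emph{order} $s$ is the multiplicity of $U_1$. We call $\Sigma$
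\emph{isotropic} if $U_1$ divides $|\nabla U_1|^2$. For $n=2$ the isotropic
components are the lines $q_2\pm\rmi q_1=0$, so their absence is condition C2 of
\cite[Theorem~1.5]{SP}. A real irreducible factor that changes sign is never
isotropic.

Let $|\nu|^2=1$, and write $\vq=x\nu+y$ with $y\in\nu^\perp$. An
\emph{elementary potential} of degree $k$ with pole $x=0$ is one of the following.
\begin{description}
\item[A.] $ax^k$, where $k\leq-1$ and $a\neq0$.
\item[B.] For $k\leq-3$ and $m=-k-2$,
\begin{equation}\label{Pi}
 \Pi_m(x,\ell)=\sum_{0\leq i\leq m/2}\binom{m-i}{i}
 \Bigl(\frac\kappa4\Bigr)^{i}\ell^{\,m-2i}x^{2i-2m-2},
\end{equation}
where $\ell(y)$ is a non-zero linear form and $\kappa=|\nabla\ell|^2$.
\item[C.] For $k\in\{-3,-4,-5\}$,
\begin{equation}\label{typeC}
 \frac{c(y)}{x^6}+\frac{\mu(y)}{x^4},\qquad \mu=\frac{|\nabla c|^2}{16c},
\end{equation}
where $c\neq0$ is a homogeneous polynomial of degree $k+6$ that divides
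$|\nabla c|^2$.
\end{description}
In each case let $c(y)$ be the coefficient of the lowest power of $x$, and let
$Y\subset\nu^\perp$ be the span of the values of $\nabla c$. The \emph{support}
of the elementary potential is $\C\nu\oplus Y$.

Our first result assumes nothing about $W$, the Darboux points or the other
poles.

\begin{theorem}\label{thm:local}
Let $V$ be integrable of degree $k\neq-2$, and let $\Sigma$ be a non-isotropic
polar component. Then $\Sigma$ is a hyperplane $x=0$, and there is an elementary
potential $B$ such that $V-B$ has no pole along $\Sigma$. In particular, $k<0$
and $s\in\{-k,-2k-2,6\}$. If $B$ is of type~A, then $V-B$ does not depend on $x$.
\end{theorem}

\begin{theorem}\label{thm:global}
Let $V$ be a non-polynomial potential of degree $k\neq-2$ without isotropic polar
components. If $V$ is integrable, then it is a sum of elementary potentials with
mutually orthogonal supports. Conversely, for $k\neq-3$ every such sum is
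integrable. For $k=-3$ it is integrable provided that in each summand of type~C
the cubic $c$ is the cube of a linear form.
\end{theorem}

For real or planar potentials the last proviso holds automatically.

\begin{theorem}\label{thm:real}
Let $V$ be a non-polynomial potential of degree $k\neq-2$ without isotropic polar
components. Assume that $V$ has real coefficients or that $n=2$. Then $V$ is
integrable if and only if, in suitable orthonormal coordinates, it is a sum of
constant multiples of the potentials
\begin{equation}\label{list}
\begin{aligned}
 &x^k\quad(k\leq-1), &&\Pi_{-k-2}(x,y)\quad(k\leq-3,\ \kappa=1),\\
 &\frac{x^2+4y_1^2+\dots+4y_l^2}{x^6}\quad(k=-4),\qquad
 &&\frac{y(9x^2+16y^2)}{x^6}\quad(k=-3),
\end{aligned}
\end{equation}
depending on disjoint groups of coordinates.
\end{theorem}

For this class, the finiteness theorem of \cite{SP} takes the following form. It
is uniform in $n$ and in the degrees of $W$ and $U$.

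\begin{theorem}\label{thm:spectra}
Let $V$ be an integrable non-polynomial potential of degree $k\neq-2$ without
isotropic polar components. If $k=-3$, assume that $V$ is real or that $n=2$.
Then at every proper Darboux point, each eigenvalue of $\gamma^{-1}V''(\vd)$
belongs to $\{0,1,k-1,k+2\}$, or else $k=-3$ and it equals $-7/3$.
\end{theorem}

\begin{remark}
The degree $-2$ must be excluded, since all planar potentials of that degree are
integrable. The degrees $0$ and $2$ are included. Unlike the Morales--Ramis
theorem, our results concern rational rather than meromorphic integrals. We do
not classify polynomial potentials or potentials with isotropic poles. For $k=-3$
and $n\geq3$, we do not decide which complex cubics $c$ other than cubes give
integrable potentials.
\end{remark}

\begin{remark}
The potentials $\Pi_m$ are the parabolic family of Dorizzi, Grammaticos and
Ramani \cite{DGR}. The third family in \eqref{list} appears in the work of
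Tsiganov \cite{T17,T21}. We have not found the fourth potential in the
literature, but claim no priority for it.

Several ingredients of the proofs are borrowed. Leading terms of integrals go
back to Ziglin \cite{Z}, and are used for potentials in \cite{CMP,Ctorus}. Their
reflection invariance is familiar for inverse-square poles \cite{O}. The
expansion at tangent lines in Section~\ref{sec:flat} is modelled on the
interpolating Hamiltonian of a billiard \cite{Me}. The function \eqref{lewis}
starts from the Lewis invariant \cite{Le}. Products of conjugate Darboux
polynomials are used in \cite{MP04}.
\end{remark}

Section~\ref{sec:general} relates the first integrals at high energy to their
behaviour near a pole. Theorem~\ref{thm:local} is proved in
Section~\ref{sec:local}, and the other three theorems in
Section~\ref{sec:global}. Section~\ref{sec:appl} contains applications.

\section{General properties of leading terms of first integrals}\label{sec:general}

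In this section and the next, $V$ is integrable and $K$ is the field generated by
$H$ and the $n$ commuting integrals. It is Poisson commutative and has
transcendence degree $n$. We write $D=\{\cdot,H\}$ for the flow and
$T=\vp\cdot\partial_{\vq}$ for the free flow.

\subsection{Weights}

Once weights are assigned to canonical coordinates, a function expands into a
formal series of homogeneous terms of increasing weight. We write $F_0$ for the
leading term of $F$, and $F_j$ for the term whose weight is larger by $j$. We
call $j$ the \emph{order} of this term. The same notation applies to $D$. Orders
in $DF$ are counted from the sum of the weights of $D_0$ and $F_0$.

We need the following form of Ziglin's lemma.

\begin{lemma}\label{lem:ziglin}
Suppose that linear canonical coordinates have integer weights and that $H_0$ has
non-zero weight. Then $K$ contains $n$ elements with algebraically independent
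leading terms.
\end{lemma}

\begin{proof}
The weight of the leading term is a valuation of $\C(\vq,\vp)$, whose residue
field has transcendence degree $2n-1$. Elements whose residues are algebraically
independent over the residue field of $K$ are algebraically independent over $K$.
Hence the residue field of $K$ has transcendence degree at least $n-1$. The
function $H_0$ provides one more independent leading term.
\end{proof}

First give weight $0$ to $\vq$ and weight $-1$ to $\vp$. The leading term of $F$
is then its part of highest degree in the momenta, which we call its \emph{top
part}. The top parts of the elements of $K$ generate a commutative field
$K_\infty$ of transcendence degree $n$, which is annihilated by $T$. If a function
commutes with $K_\infty$, its differential lies in the span of the differentials
of $K_\infty$. Hence any two such functions commute, and a rational one is
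algebraic over $K_\infty$.

\subsection{Motion near a pole}

Let $\Sigma$ be a non-isotropic polar component of order $s$. Near a generic
point it has a holomorphic unit normal $\nu$. We use normal coordinates
$\vq=y+x\nu(y)$, $y\in\Sigma$, and denote by $\xi,\eta$ the momenta conjugate to
$x,y$. Then
\begin{equation}
 \tfrac12|\vp|^2=\tfrac12\xi^2+\tfrac12|\eta|^2+\sigma(y,\eta)x+O(x^2),
 \qquad V=\sum_{j\geq0}c_j(y)x^{j-s}.
\end{equation}
Here $\sigma$ is, up to sign, the second fundamental form of $\Sigma$. We put
$c=c_0$, and denote by $\Gamma$ the geodesic flow on $T^*\Sigma$.

A $T$-invariant function is determined by its restriction to $x=0$. The bracket
of two such functions restricts to the canonical bracket in $(y,\eta)$, computed
with
\begin{equation}\label{section}
 \xi^2=2h-|\eta|^2,\qquad h=\text{const}.
\end{equation}

The \emph{adiabatic weights} are $1$ for $x$, $0$ for $y$, and $-s/2$ for $\xi$
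and $\eta$. For these weights
\begin{align}
 D_0&=\xi\partial_x+scx^{-s-1}\partial_\xi,\\
 D_1&=\Gamma-x^{-s}\partial_yc\cdot\partial_\eta
      +\bigl((s-1)c_1x^{-s}-\sigma\bigr)\partial_\xi .
\end{align}
The field $D_0$ preserves $y$, $\eta$ and
\[
 E=\tfrac12\xi^2+cx^{-s}.
\]
The generic level curve of $E$ is irreducible. So a function that is rational in
$(x,\xi)$ and annihilated by $D_0$ is a function of $(y,\eta,E)$, rational in $E$.

We call a function \emph{exact}, and write it as $\simeq0$, if it is the
$D_0$-derivative of a function rational in $(x,\xi)$. For every integer $a$,
\begin{equation}\label{rel}
 D_0(x^{a+1}\xi)=2(a+1)Ex^a+(s-2a-2)cx^{a-s}.
\end{equation}

\begin{lemma}\label{lem:exact}
If $e\geq-s$ and $x^e$ is exact, then $e=s/2-1+js$ for some integer $j\geq0$. The
same holds on a single curve $E=\mathrm{const}\neq0$ with $c\neq0$ fixed.
\end{lemma}

\begin{proof}
The part $x\neq0$ of the curve is smooth, and $D_0$ has no zero on it. A
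primitive of $x^e$ is therefore regular there. It has the form $u(x)+v(x)\xi$
with Laurent polynomials $u,v$. By parity in $\xi$, the monomial $x^e$ is a linear
combination of the right-hand sides of \eqref{rel}, and we may keep only
$a\equiv e\pmod s$.

Let $a_+$ and $a_-$ be the largest and smallest values of $a$ that occur. The
extreme monomials show that $a_+\in\{e,-1\}$ and $a_-\in\{e+s,s/2-1\}$. Thus
$a_+\geq a_-\geq0$, which forces $a_+=e$ and $a_-=s/2-1$.
\end{proof}

Let $P$ be the $T$-invariant function defined by
\begin{equation}\label{P}
 P|_{x=0}=c(y)\,\xi^{s-2}.
\end{equation}

\begin{lemma}\label{lem:billiard}
Let $F\in K$ have top part $f$ and adiabatic leading term $F_0=\hat f(y,\eta,E)$.
Then
\[
 f|_{x=0}=\hat f(y,\eta,\xi^2/2)\qquad\text{and}\qquad\{f,P\}=0 .
\]
In particular, every element of $K_\infty$ is even in $\xi$ on $x=0$ and commutes
with $P$.
\end{lemma}

\begin{proof}
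Keep the weight $-s/2$ for the momenta, and give $x$ a weight $a\in(0,1)$. The
leading part of $D$ is then $\xi\partial_x$. So the leading term $F^{[a]}$ of $F$
does not depend on $x$.

Write $F$ as a quotient of polynomials in the momenta with holomorphic
coefficients. We see that $F^{[a]}$ can change at only finitely many values of
$a$. On the two sides of such a value $a_0$, it equals the dominant term of
$F^{[a_0]}$ as $x\to0$ or as $x\to\infty$, respectively. Since $F^{[a_0]}$ does not
depend on $x$, no change occurs. For $a$ near $0$, $F^{[a]}$ is the dominant term
of $f$ as $x\to0$. For $a$ near $1$, it is the dominant term of $F_0$ as
$x\to\infty$. This proves the first formula.

The order one part of $DF=0$ says that $D_1F_0\simeq0$. The
$\partial_\xi$-term of $D_1$ contributes the exact function
$-\partial_E\hat f\,D_0(\sigma x+c_1x^{1-s})$. The other terms contribute
\[
 \Gamma\hat f+x^{-s}\bigl(\partial_E\hat f\,\Gamma c
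   -\partial_yc\cdot\partial_\eta\hat f\bigr)
 =-\{\hat f,E\}+x^{-s}\{\hat f,c\}.
\]
Here the brackets are computed with $E=h-|\eta|^2/2$, as in \eqref{section}. By
\eqref{rel}, $2E\simeq-(s-2)cx^{-s}$, and $x^{-s}$ is not exact. Hence
\[
 \{\hat f,c\}+\frac{(s-2)c}{2E}\{\hat f,E\}=0,
\]
which is the equation $\{f,P\}=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

From now on $k\neq-2$.

\subsection{Polar components are hyperplanes}\label{sec:flat}

Suppose that $\sigma\not\equiv0$. We work near a generic point of
$\mathcal N=\{x=\xi=0\}\cong T^*\Sigma$. There
\[
 T=\xi\partial_x+\Gamma-\sigma\partial_\xi+xT',
\]
where $T'$ has no $\partial_x$-component. This field is transversal to $\xi=0$.
Let $z$ be the $T$-invariant function equal to $x$ on $\xi=0$. On $x=0$ we have
$z=\xi^2/(2\sigma)+O(\xi^3)$. Every non-zero $f\in K_\infty$ is $T$-invariant, so
near a generic point of $\mathcal N$ it equals $z^d$ times a unit, for some
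integer $d$.

Assume that $d=0$ for all $f$. Then restriction embeds $K_\infty$ into the field
of rational functions on $T^*\Sigma$. By Lemma~\ref{lem:billiard},
$\partial_\xi f=0$ on $\mathcal N$, so the restrictions commute. This gives $n$
independent commuting functions on a symplectic manifold of dimension $2n-2$,
which is impossible.

Take $f$ with $d\neq0$, and put $\zeta=f^{1/d}$. This function is holomorphic and
$T$-invariant, it commutes with $P$, and
\[
 \zeta=\zeta_0+x\zeta_1+O(x^2),\qquad
 \zeta_0=a(y,\eta)\xi^2+O(\xi^4),\qquad a\neq0.
\]
The equation $T\zeta=0$ at $x=0$ gives $\zeta_1=2\sigma a-\xi\Gamma a+O(\xi^2)$.
The coefficient of $x$ in the same equation, taken at $\xi=0$, gives
$2\Gamma(\sigma a)+\sigma\Gamma a=0$. That is, $\Gamma(\sigma^2a^3)=0$.

For a function $u(y,\eta)$, relation \eqref{section} gives
$\{u,\log\xi\}=-\xi^{-2}\Gamma u$. Therefore
\[
 0=\{\log\zeta,\log P\}
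  =\xi^{-2}\bigl(2\Gamma\log c-(s-2)\Gamma\log a\bigr)+O(1).
\]
Eliminating $a$, we obtain
\begin{equation}\label{joach}
 \Gamma(c^3\sigma^{s-2})=0 .
\end{equation}

The cone $\Sigma$ is not isotropic, so $|y|^2\not\equiv0$ on it. Introduce polar
coordinates $y=r\theta$ on $\Sigma$, with momenta $p_r,\pi$. Then
$\sigma=r^{-3}\sigma_0(\theta,\pi)$, and $c$ has degree $k+s$ in $r$. Hence
\[
 c^3\sigma^{s-2}=r^{3(k+2)}\Psi(\theta,\pi),\qquad\Psi\neq0.
\]
We have $\Gamma r=p_r$, while $\Gamma\theta$ and $\Gamma\pi$ do not contain $p_r$.
So \eqref{joach} forces $k=-2$, a contradiction. Thus $\sigma\equiv0$, and
$\Sigma$ is a hyperplane.

In the rest of this section the coordinates $(x,y)$ are linear. The coefficient
$c_j$ is a homogeneous rational function of degree $k+s-j$. The symbol $\nabla$
is the gradient in $y$, and a prime denotes the operator $\eta\cdot\nabla$.

\subsection{Poles of order two}

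Let $s=2$, and let $R(\vq,\vp)$ be the residue of $V(\vq+t\vp)\,dt$ at the point
where the line meets $\Sigma$. If $f$ is the top part of $F\in K$, then $DF=0$
shows that $\{f,V\}$ is the $T$-derivative of a rational function. The free flow
is canonical and preserves $f$, so taking residues gives $\{f,R\}=0$.

Thus $R$ and $P$ both commute with $K_\infty$, and hence with each other. On
$x=0$ we have $P=c$ and $R=c'/\xi^2+c_1/\xi$. By \eqref{section},
\[
 0=\{P,R\}=\frac{|\nabla c|^2}{\xi^2}+\frac{c_1c'}{\xi^3}+\frac{2c'^2}{\xi^4}.
\]
So $c$ is constant, and its degree $k+2$ is zero. Hence the case $s=2$ does not
occur.

\subsection{Simple poles and poles with constant coefficient}

In this subsection only, we give $x,\xi,\eta,y$ the weights $2,-s,-s-2,0$, and
orders refer to these weights. The symbol $D_0$ keeps its previous meaning. The
leading part of $D$ is now
\begin{equation}\label{L}
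 L=D_0+\eta\cdot\nabla .
\end{equation}
For $j\geq1$, the term $c_jx^{j-s}$ of $V$ contributes a multiple of
$\partial_\xi$ of order $2j$. For $j\geq0$, it contributes a combination of the
$\partial_\eta$ of order $2j+4$.

\begin{lemma}\label{lem:fast}
There are $F\in K$ and $i\leq3$ such that $F_0,\dots,F_{i-1}$ do not depend on
$(x,\xi)$, while $F_i$ depends on $(x,\xi)$ and $LF_i=0$.
\end{lemma}

\begin{proof}
Suppose that $F_0,\dots,F_3$ are functions of $(y,\eta)$ for every $F\in K$. The
$(x,\xi)$-part of the bracket raises weights by $s-2$, and the $(y,\eta)$-part by
$s+2$. For $F,G\in K$ the first part involves only terms of order at least $4$ in
both functions. So the lowest weight in $\{F,G\}=0$ gives $\{F_0,G_0\}=0$.
Lemma~\ref{lem:ziglin} then yields $n$ independent commuting functions of
$(y,\eta)$, which is impossible.

Choose $F$ for which the supposition fails, and take the least $i$. The terms of
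$D$ of orders $1,2,3$ are multiples of $\partial_\xi$, so $LF_i=0$.
\end{proof}

\begin{lemma}\label{lem:EF}
For $a\neq0$ and an integer $m\neq0,-1$, the equation $\ddot x=at^mx^{-2}$ has no
non-constant first integral rational in $t$, $x$ and $\xi=\dot x$.
\end{lemma}

\begin{proof}
The substitution $(t,x)\mapsto(1/t,x/t)$ replaces $m$ by $-1-m$. We may therefore
assume that $m\geq1$ and, after rescaling, that $a=1$. Let
$X=\partial_t+\xi\partial_x+t^mx^{-2}\partial_\xi$ act on the ring
$\C[t,x^{\pm1},\xi]$.

A non-constant rational integral has an irreducible factor $G$ in its numerator
or denominator, and $XG=\Lambda G$ with $\Lambda$ in this ring. Newton polytopes
add under multiplication. So the exponents of $\Lambda$ lie in the triangle with
vertices $(-1,0,0)$, $(0,-1,1)$, $(m,-2,-1)$. Listing its lattice points with
non-negative first and third coordinates, we find
\[
 \Lambda=\alpha\,\xi/x+\beta\,t^{(m-1)/3}/x,
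\]
where $\beta=0$ unless $3$ divides $m-1$.

The field $X$ is invariant under multiplication of $(x,\xi)$ by a cube root of
unity. The product $\hat G$ of the three conjugates of $G$ thus satisfies
$X\hat G=3\alpha(\xi/x)\hat G$. Take the part of $\hat G$ of highest degree in
$(x,\xi)$, and let $x^j$ be the lowest power of $x$ in it. Comparing these terms
gives $3\alpha=j$. Hence $x^{-j}\hat G$ is a non-constant integral in the ring.

After subtracting a constant if necessary, its part $f$ of highest degree in
$(x,\xi)$ is non-constant, and $(\partial_t+\xi\partial_x)f=0$. The same
comparison shows that $f$ has no negative powers of $x$. So $f$ is a polynomial
in $u=x-t\xi$ and $v=\xi$.

The next equation says that $t^m(u+vt)^{-2}(f_v-tf_u)$ is the $t$-derivative of a
rational function of $(t,u,v)$. Its residue at $t=-u/v$ vanishes, so
\[
 mvf_v+(m+1)uf_u=0 .
\]
A polynomial solution of this equation is constant, a contradiction.
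\end{proof}

Let $s=1$. Restrict the function $F_i$ of Lemma~\ref{lem:fast} to a generic line
$y=y_0+t\eta$. It becomes a non-constant rational integral of $\ddot x=c(t)x^{-2}$.

Suppose that $c(t)$ has a zero of order $m\geq1$ at $t_0$. Give $t-t_0,x,\xi$ the
weights $3,m+2,m-1$. After subtracting a constant if necessary, the leading term
of the integral is non-constant, and this contradicts Lemma~\ref{lem:EF}. So $c$
has no zeros. At $t=\infty$ we use the opposite weights, with $m=k+1$, and find
$k+1\in\{0,-1\}$. Hence $k=-1$, and $c$ is constant.

The next proposition finishes the case $s=1$, and every other case in which $c$
is constant.

\begin{proposition}\label{prop:A}
If $c$ is constant, then $s=-k$ and $V-cx^k$ does not depend on $x$.
\end{proposition}

\begin{proof}
The degree of $c$ gives $s=-k\neq2$. Put $\mathcal S=\C(y,\eta,E)$. We first show
that, for rational $G$,
\begin{equation}\label{claim}
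 LG\in\mathcal S\quad\Longrightarrow\quad G\in\mathcal S .
\end{equation}

Suppose that $LG=0$ and $D_0G\neq0$. Fix a generic line $y_0+t\eta$ and a generic
value of $E$. The equation $G=\mathrm{const}$ defines $t$ as an algebraic function
on the curve $E=\mathrm{const}$, with $D_0t=1$. Taking its trace shows that $1$ is
exact, contrary to Lemma~\ref{lem:exact}. Hence $\ker L\subset\mathcal S$.

Now let $LG\in\mathcal S$. Since $D_0$ commutes with $L$, we get
$D_0G\in\ker L\subset\mathcal S$. As $1$ is not exact, $D_0G=0$. This proves
\eqref{claim}.

Assume that the expansion of $V$ contains a term $d(y)x^e$ with $e\neq-s,0$. Take
the least such $e$, and put $\rho=2(e+s)$. The kinetic energy and the terms of $V$
with exponents $-s$ and $0$ give parts of $D$ that preserve $\mathcal S$. The
remaining $\partial_\xi$-terms start at order $\rho$, and the remaining
$\partial_\eta$-terms at order $\rho+4$.

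Take $F$ and $i\leq3$ from Lemma~\ref{lem:fast}. Induction with \eqref{claim}
gives $F_j\in\mathcal S$ for $j<i+\rho$. At order $i+\rho$ we obtain
\[
 LF_{i+\rho}-d\,D_0(x^e)\,\partial_EF_i\in\mathcal S .
\]
The function $\partial_EF_i$ is non-zero and is annihilated by $L$. Dividing by
it, we find a rational $G$ with
\[
 LG=d(y)D_0(x^e)+v,\qquad v\in\mathcal S .
\]

The degree $-s-e$ of $d$ is negative, so $d$ has a pole $t_0$ on a generic line.
Along a generic trajectory of $L$, the right-hand side has zero residue at $t_0$.
On the curve $E=\mathrm{const}$ this gives an identity
\[
 \alpha_0+\sum_{j\geq1}\alpha_jD_0^j(x^e)=0,
\]
whose coefficients $\alpha_j$, $j\geq1$, are constant and not all zero. Thus
$x(t)^e$ satisfies a linear equation with constant coefficients, and it is an
entire function of $t$.

Near $x=0$, however, $t=\int dx/\xi=x^{1+s/2}(b_0+b_1x^s+\cdots)$ with
$b_0b_1\neq0$. Consequently
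\[
 x^e=t^{2e/(s+2)}\bigl(\tilde b_0+\tilde b_1t^{2s/(s+2)}+\cdots\bigr),
 \qquad \tilde b_0\tilde b_1\neq0 .
\]
The number $2s/(s+2)$ is not an integer for $s\neq2$. This is a contradiction.
\end{proof}

\subsection{Poles of order at least three}

Let $s\geq3$. We return to the adiabatic weights and put $A=c^{2/(s-2)}$. This is
a homogeneous function with
\begin{equation}\label{degA}
 \deg A=2+\frac{2(k+2)}{s-2}\neq2 .
\end{equation}
Call a formal series \emph{admissible} if it equals $AE(1+\cdots)$, where the
omitted terms have positive order, are rational, and are even in the momenta
$(\xi,\eta)$.

\begin{lemma}\label{lem:approx}
Let $J$ be admissible and $j\leq s$. If $DJ$ has no terms of order less than $j$,
then its term of order $j$ is exact.
\end{lemma}

\begin{proof}
The function $P=\xi^{s-2}c(y-x\eta/\xi)$ is rational and commutes with $K_\infty$.
So $P^2$ is a root of a non-zero polynomial $\sum_if_iX^i$ whose coefficients are
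top parts of elements $F^{(i)}\in K$, or zero. We may take the terms $f_iP^{2i}$
to have equal degree in the momenta, and the degree in $X$ to be minimal. The
root is then simple.

By Lemma~\ref{lem:billiard}, $c^2(2E)^{s-2}$ is a simple root of the weighted
homogeneous polynomial $\sum_iF^{(i)}_0X^i$. Hensel's lemma lifts it to a formal
root of $\sum_iF^{(i)}X^i$, and $D$ annihilates this root. Reversing the momenta
changes $D$ into $-D$, so the even part of the root is also an integral. Taking
its power $1/(s-2)$ and normalising, we get an admissible $\Phi$ with $D\Phi=0$.

Suppose that the leading term $G$ of $\Phi-J$ has order $l<j$. Then $D_0G=0$. So
$G/(AE)$ is a rational function of $(y,\eta,E)$, even in $\eta$. Its weight $l$
must be a multiple of $s$, which contradicts $0<l<s$. Hence $\Phi-J$ has order at
least $j$. The term of order $j$ in $DJ=D(J-\Phi)$ is therefore exact.
\end{proof}

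Let $B=cx^{-s}+\cdots$ be another rational potential of degree $k$, with flow
$D^B$. Suppose that
\[
 \delta=V-B=d(y)x^e+O(x^{e+1}),\qquad e=j-s,\quad 1\leq j<s .
\]
Let $J$ be admissible and of the form
\begin{equation}\label{normalJ}
 J=AE-\tfrac12A'x\xi+(\text{order}\geq2).
\end{equation}
Since $D-D^B=-\delta_x\partial_\xi-\nabla\delta\cdot\partial_\eta$, we have
\begin{equation}\label{pert}
 D(J+A\delta)=D^BJ+\bigl((Ad)'+\tfrac e2A'd\bigr)x^e+(\text{order}\geq j+2).
\end{equation}
The displayed multiple of $x^e$ has order $j+1$.

\begin{lemma}\label{lem:unique}
If $D^BJ$ has order at least $j+2$, then $d=0$.
\end{lemma}

\begin{proof}
The monomial $x^e$ is not exact, because $-s<e<0$. By Lemma~\ref{lem:approx} and
\eqref{pert}, the function $A^{1+e/2}d$ is constant. Its degree is
$(k+2)j/(s-2)\neq0$, so $d=0$.
\end{proof}

Consider the admissible function
\begin{equation}\label{lewis}
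 J=A\bigl(\tfrac12\xi^2+V\bigr)-\tfrac12A'x\xi+\tfrac14A''x^2
   +\frac{\nabla c\cdot\nabla A}{2(s-2)}\,x^{2-s}.
\end{equation}
Differentiation gives
\begin{align*}
 DJ={}&(AV)'+\tfrac12A'xV_x
  +\tfrac12x\xi\,\nabla A\cdot(\nabla V-x^{-s}\nabla c)\\
  &-\tfrac12x^2\,\nabla V\cdot\nabla A'+\tfrac14A'''x^2
  +\frac{(\nabla c\cdot\nabla A)'}{2(s-2)}\,x^{2-s}.
\end{align*}
The terms of order one cancel, since $Ac=A^{s/2}$. First apply this identity with
$B=cx^{-s}$ in place of $V$. Then $D^BJ$ has order at least $3$, and
Lemma~\ref{lem:unique} gives
\[
 c_1=0.
\]
For $V$ itself, $DJ$ now starts at order $3$ with the term
\[
 \tfrac14A'''x^2+b(y,\eta)x^{2-s},
\]
where $b$ is linear in $\eta$. This term is exact by Lemma~\ref{lem:approx}.

Let $s\neq6$. Then $x^2$ is not exact, and \eqref{rel} gives
$(s-6)cx^{2-s}\simeq-6Ex^2$. Hence
\[
 \tfrac14A'''-\frac{6Eb}{(s-6)c}=0,
\]
so $A'''=0$. By \eqref{degA}, $A$ is a constant or a linear form $\ell$. In the
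first case Proposition~\ref{prop:A} applies. In the second, rationality of $c$
gives $s=2m+2$ and $c=\ell^m$, and the degree of $c$ gives $k=-m-2$.

The potential $\Pi_m$ has the first integral
\begin{equation}\label{parab}
 J=\tfrac12\ell\xi^2-\tfrac12\ell'x\xi+Q,\qquad Q=x^2\Pi_{m+1}.
\end{equation}
Indeed, this amounts to the identities
\[
 \partial_\ell Q=-\tfrac12x\,\partial_x\Pi_m,\qquad
 \partial_xQ=\ell\,\partial_x\Pi_m-\tfrac12\kappa x\,\partial_\ell\Pi_m ,
\]
which follow from \eqref{Pi} and Pascal's rule. The integral \eqref{parab} has the
form \eqref{normalJ}. Applying Lemma~\ref{lem:unique} for $j=1,\dots,s-1$ shows
that $V-\Pi_m$ has no pole along $\Sigma$.

\subsection{Poles of order six}\label{sec:six}

For $s=6$ the monomial $x^2$ is exact, and we have to continue to higher order.
Put
\[
 \mu=c_2,\qquad B=cx^{-6}+\mu x^{-4},\qquad G=2E,\qquad N=|\nabla c|^2 .
\]
Then $D^B=L+L_1+L_2$, where $L$ is given by \eqref{L} and
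\[
 L_1=4\mu x^{-5}\partial_\xi-x^{-6}\nabla c\cdot\partial_\eta,\qquad
 L_2=-x^{-4}\nabla\mu\cdot\partial_\eta .
\]
The computations below use $L\xi=6cx^{-7}$, $LG=2c'x^{-6}$ and $\xi^2=G-2cx^{-6}$.
Define
\begin{equation}\label{I0}
 I_0=cG^2-c'x\xi G+\tfrac12c''x^2G-\tfrac16c'''x^3\xi
     +\tfrac1{24}c^{(4)}x^4-\tfrac12c'^2x^{-4}.
\end{equation}
Its derivative telescopes:
\[
 LI_0=\tfrac1{24}c^{(5)}x^4 .
\]
If $I$ is $I_0$ plus even rational terms of order at least $2$, then
$\frac12\sqrt I$ is admissible and has the form \eqref{normalJ}. So
Lemmas~\ref{lem:approx} and~\ref{lem:unique} apply to such functions $I$.

\emph{Step 1: the coefficient $\mu$.} With $S=4\mu c+N/4$ we find
\begin{align*}
 L_1I_0={}&4S\xi Gx^{-5}-\bigl(12\mu c'+\tfrac12N'\bigr)Gx^{-4}+4Sc'x^{-10}\\
 &+\bigl(4\mu c''+\tfrac12\nabla c\cdot\nabla c''\bigr)\xi x^{-3}
  -\bigl(\tfrac23\mu c'''+\tfrac16\nabla c\cdot\nabla c'''\bigr)x^{-2}.
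\end{align*}
Set
\[
 I_1=SGx^{-4}+u\xi x^{-3}+vx^{-2},\qquad u=-\frac{Sc'}{2c},\qquad
 v=2\mu c''+\tfrac14\nabla c\cdot\nabla c''+\tfrac12u'.
\]
Then
\begin{equation}\label{step1}
 LI_1+L_1I_0=\tfrac14c^{3/2}\bigl(c^{-3/2}\Delta\bigr)'Gx^{-4}+\Theta x^{-2},
\end{equation}
where
\[
 \Delta=16\mu c-N,\qquad
 \Theta=v'-\tfrac23\mu c'''-\tfrac16\nabla c\cdot\nabla c'''.
\]
So $D(I_0+I_1)$ starts at order $3$. Its term of that order is the first term on
the right of \eqref{step1}, plus the exact term $12cc_3G\xi x^{-4}$. Since $x^{-4}$
is not exact, $c^{-3/2}\Delta$ is constant. Its degree is $(k+2)/2\neq0$, so
$\Delta=0$. Thus
\begin{equation}\label{mu}
 N=16\mu c,\qquad S=8\mu c,\qquad u=-4\mu c',\qquad
 v=\tfrac14\nabla c\cdot\nabla c''-2\mu'c'.
\end{equation}

\emph{Step 2: $c$ and $\mu$ are polynomials.} Put $b=\nabla\mu\cdot\nabla c$. We
have
\begin{align}
 L_2I_0+L_1I_1={}&b\xi Gx^{-3}+128\mu^2c\,\xi x^{-9}
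   -(\nabla\mu\cdot\nabla c')Gx^{-2}\notag\\
 &+\bigl(bc'-16\mu^2c'-\nabla c\cdot\partial_\eta v\bigr)x^{-8}\notag\\
 &+\tfrac12(\nabla\mu\cdot\nabla c'')\xi x^{-1}
   -\tfrac16\nabla\mu\cdot\nabla c'''.\label{step2}
\end{align}
The first two terms have order $4$, the next two have order $5$, and the last two
have higher order. Define
\[
 I_2=\tfrac12bGx^{-2}+16\mu^2cx^{-8}-\tfrac12b'\xi x^{-1},\qquad I=I_0+I_1+I_2 .
\]
The terms of order $4$ in $D^BI$ cancel. Its term of order $5$ is
\begin{equation}\label{five}
 \tfrac1{24}c^{(5)}x^4+\Theta x^{-2}+b_1Ex^{-2}+b_2x^{-8},
\end{equation}
where $b_1,b_2$ are functions of $(y,\eta)$, linear in $\eta$.
Lemma~\ref{lem:unique} with $j=3$ gives $c_3=0$.

By \eqref{pert} with $j=4$, passing from $B$ to $V$ only changes $b_1$ in
\eqref{five}. So, by Lemma~\ref{lem:approx}, an expression of the form
\eqref{five} is exact. Relation \eqref{rel} gives
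\[
 x^4\simeq\frac{2c}{5E}\,x^{-2},\qquad x^{-8}\simeq\frac{E}{4c}\,x^{-2},
\]
and $x^{-2}$ is not exact. Comparing powers of $E$, we obtain
\[
 c^{(5)}=0,\qquad\Theta=0 .
\]
Hence $c$ is a polynomial, of degree $k+6\leq3$ because $k\neq-2$. If it is
constant, Proposition~\ref{prop:A} applies.

Otherwise, restrict to a generic line. The quotient $\mu=N/(16c)$ is regular along
every multiple factor of $c$. So it can only have simple poles, at simple roots of
$c$. At such a pole, the term $-2\mu''c'$ would give $\Theta$ a triple pole.
Therefore $\mu$ is a polynomial, and $B$ is of type~C.

\emph{Step 3: the remaining coefficients.} Now $\nabla\mu$ is constant and
$\nabla c'''=0$. Let $C$ be the Hessian matrix of $c$. Differentiating $N=16\mu c$
gives
\[
 C\nabla c=8(c\nabla\mu+\mu\nabla c),\qquad
 \nabla c\cdot C\nabla c=8bc+128\mu^2c .
\]
Applying the prime to the second identity and using the first, we get
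\[
 \nabla c\cdot C'\nabla c=8bc'-8b'c+128\mu\mu'c .
\]
It follows from \eqref{mu} that
\[
 \nabla c\cdot\partial_\eta v
 =\tfrac12\nabla c\cdot C'\nabla c-2bc'-2\mu'N=2bc'-4b'c+32\mu\mu'c .
\]
Thus \eqref{step2} equals
\[
 b\xi Gx^{-3}+128\mu^2c\,\xi x^{-9}-b'Gx^{-2}+\tfrac12b''\xi x^{-1}
 +\bigl(4b'c-bc'-16(\mu^2c)'\bigr)x^{-8},
\]
which is $-LI_2$. Therefore
\begin{equation}\label{rest}
 D^BI=L_2I_1+L_1I_2+L_2I_2 .
\end{equation}
This has order at least $6$. Its term of order $6$ is $\xi x^{-7}$ times a function
of $y$, and we remove it by adding to $I$ a function of $y$ times $x^{-6}$.
Lemma~\ref{lem:unique} with $j=4$ and $j=5$ now gives $c_4=c_5=0$. So $V-B$ has no
pole along $\Sigma$, and Theorem~\ref{thm:local} is proved. \qed

\section{Classification}\label{sec:global}

\subsection{Proof of Theorem~\ref{thm:global}: necessity}

By Theorem~\ref{thm:local}, $k<0$ and the polar components are hyperplanes
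$x_i=\nu_i\cdot\vq=0$, with elementary principal parts $B_i$. The difference
$V-\sum_iB_i$ has no poles and has negative degree, so it vanishes. In this
section $c_i$ denotes the leading coefficient of $B_i$, regarded as a polynomial
on $\C^n$ that is constant along $\nu_i$. We write $Y_i$ for the span of its
gradients, and $\xi_i=\nu_i\cdot\vp$. Let $i\neq j$.

Suppose that $B_i$ is of type~A. Then $\sum_{l\neq i}\nu_i\cdot\nabla B_l=0$. The
summands have different polar hyperplanes and negative degree, so each of them
vanishes. The most singular terms of $\nu_i\cdot\nabla B_j$ give first
$\nu_i\cdot\nu_j=0$, and then $\nu_i\perp Y_j$.

Suppose now that neither $B_i$ nor $B_j$ is of type~A. Then $-k-2\geq1$. The
function \eqref{P} of the $i$-th pole is
\[
 P_i=\xi_i^{-k-2}c_i(w_i),\qquad w_i=\xi_i\vq-x_i\vp .
\]
By Lemma~\ref{lem:billiard}, both $P_i$ and $P_j$ commute with $K_\infty$. Hence
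$\{P_i,P_j\}=0$. Since $\xi_i$ is a factor of $P_i$, the bracket $\{\xi_i,P_j\}$
vanishes on $\xi_i=0$. That is,
\[
 \nabla c_j(w_j)\cdot\bigl(\xi_j\nu_i-(\nu_i\cdot\nu_j)\vp\bigr)=0
 \qquad\text{for }\vp\perp\nu_i .
\]
For generic such $\vp$, the point $w_j$ runs through $\nu_j^\perp$ as $\vq$ varies.
So for every $u\in Y_j$ the vector
\[
 (u\cdot\nu_i)\nu_j-(\nu_i\cdot\nu_j)u
\]
is a multiple of $\nu_i$. It is also orthogonal to $\nu_i$, so it is zero. A
non-zero $u\in Y_j$ is linearly independent of $\nu_j$. Hence $\nu_i\cdot\nu_j=0$
and $\nu_i\perp Y_j$. By symmetry, $\nu_j\perp Y_i$.

The bracket now reduces to
\[
 \{P_i,P_j\}=(\xi_i\xi_j)^{-k-2}(x_i\xi_j-x_j\xi_i)\,
   \nabla c_i(w_i)\cdot\nabla c_j(w_j).
\]
The components of $w_i$ and $w_j$ orthogonal to $\nu_i,\nu_j$ can be chosen
independently when $x_i\xi_j\neq x_j\xi_i$. Therefore $Y_i\perp Y_j$, and the
supports are mutually orthogonal.

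\subsection{Proof of Theorem~\ref{thm:global}: sufficiency}\label{sec:suff}

In type~C with $\deg c=1$, divisibility means that $|\nabla c|^2=0$. If
$\deg c=2$, write $c=y\cdot My$ with $M$ symmetric. Then $M^2=4\mu M$ and
$Y=\operatorname{im}M$. For $\mu=0$ the space $Y$ is totally isotropic. For
$\mu\neq0$ the matrix $M/(4\mu)$ is the orthogonal projection onto $Y$.

So, for the summands covered by the converse statement, there are two
possibilities. Either the support is non-degenerate, and $B_i$ is a multiple of
one of the potentials \eqref{list}. Or $Y_i\neq0$ is totally isotropic, and
$B_i=c_ix_i^{-s_i}$. Summands of the first kind split off as independent systems,
so we treat them one at a time.

The potential $x^k$ has one degree of freedom, and $\Pi_m$ has the integral
\eqref{parab}.

For $(x^2+4|y|^2)/x^6$ with $y\in\C^l$, the coefficient $\mu$ is constant. In the
notation of Section~\ref{sec:six}, we get $v=\Theta=b=0$ and $L_2=0$, and $I_2$ does
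not contain the momenta. By \eqref{rest}, $I$ is a first integral. Both $H$ and $I$
are invariant under rotations of $y$. So they commute with the $l-1$ independent
commuting integrals
\[
 \sum_{\alpha<\beta\leq j}(y_\alpha\eta_\beta-y_\beta\eta_\alpha)^2,
 \qquad j=2,\dots,l .
\]
At $x=0$, the top parts of $2H$ and $I$ are $\xi^2+|\eta|^2$ and $4\xi^4|y|^2$.
Changing $\xi$ and scaling $(y,\eta)\mapsto(ty,\eta/t)$ varies these two
independently and fixes the others. Thus all $l+1$ integrals are independent.

For the last potential in \eqref{list}, write $V=x^{-3}(16z^3+9z)$ with $z=y/x$. We
claim that
\begin{equation}\label{quartic}
 \xi(y\xi-x\eta)^3+\alpha\xi^2+\beta\xi\eta+\chi\eta^2+x^{-3}\phi
\end{equation}
is a first integral, where
\begin{align*}
 \alpha&=64z^6+72z^4+\tfrac{27}2z^2-\tfrac{27}8, & \beta&=-96z^5-108z^3-27z,\\
 \chi&=24z^4+18z^2, & \phi&=16z^3(4z^2+3)^3 .
\end{align*}
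Put $g_1=-x^4V_x=96z^3+36z$ and $g_2=x^4V_y=48z^2+9$. The vanishing of the cubic
and linear parts of the time derivative of \eqref{quartic} is equivalent to
\begin{gather*}
 \alpha_z\xi^2+\beta_z\xi\eta+\chi_z\eta^2
   =(\eta-z\xi)\bigl(g_1\eta-(4zg_1+3g_2)\xi\bigr),\\
 \phi_z=2\chi g_2-\beta g_1,\qquad 3\phi+z\phi_z=2\alpha g_1-\beta g_2 .
\end{gather*}
These polynomial identities hold, as one sees by expanding. Multiplying a
potential by a non-zero constant only rescales time, so all multiples of the
potentials \eqref{list} are integrable.

It remains to treat the summands with totally isotropic $Y_i$. Let there be $n_1$
of them. Their sum $Y=\sum_iY_i$ is totally isotropic; let $u_1,\dots,u_{n_2}$ be
a basis of it. Adjoining the $\nu_i$ and a dual isotropic space, we get a
non-degenerate subspace of dimension $n_1+2n_2$, orthogonal to the supports
already split off. The motion in all remaining directions is free.

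The functions $z_a=u_a\cdot\vq$ and $\pi_a=u_a\cdot\vp$ commute with each other and
with all $x_i,\xi_i$. They satisfy $Dz_a=\pi_a$ and $D\pi_a=0$. Each $B_i$ has a
first integral $J_i(x_i,\xi_i,z,\pi)$. For type~B it is \eqref{parab}. For type~C
it is \eqref{I0}, because $\mu=0$ and $L_1I_0=0$. The other summands do not affect
the variables in $J_i$. Hence
\[
 \pi_1,\dots,\pi_{n_2},\qquad z_1\pi_a-z_a\pi_1\quad(a=2,\dots,n_2),\qquad
 J_1,\dots,J_{n_1},
\]
together with the energy of this subsystem, are $n_1+2n_2$ commuting first
integrals. They are independent, since each one after the $\pi_a$ contains a
variable absent from the preceding ones. \qed

\subsection{Proof of Theorem~\ref{thm:real}}

Sufficiency was shown in Section~\ref{sec:suff}. For necessity, write
$V=\sum_iB_i$ as in Theorem~\ref{thm:global}. If $n=2$, then $\nu_i^\perp$ is a
non-isotropic line and $c_i$ is a monomial, so each $B_i$ is a multiple of one of
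the potentials \eqref{list}.

Let $V$ be real. Complex conjugation permutes the $B_i$. Since
$\nu_i\cdot\bar\nu_i>0$ and different supports are orthogonal, it fixes each $B_i$.
Thus $\nu_i$ and $c_i$ are real, and the supports are non-degenerate.

It remains to show that a real cubic $c$ dividing $|\nabla c|^2$ is a cube.
Otherwise $c$ has a simple real irreducible factor of odd degree. This factor
changes sign, so $c$ has a real zero at which $\nabla c\neq0$. At this zero
$|\nabla c|^2>0$, which contradicts divisibility. \qed

\subsection{Proof of Theorem~\ref{thm:spectra}}

Let $\vd$ be a proper Darboux point of $V=\sum_iB_i$. Then $x_i(\vd)\neq0$ for all
$i$. Suppose that some $Y_i\neq0$ is totally isotropic. For $u\in Y_i$ we have
$\gamma\,u\cdot\vd=u\cdot\nabla V(\vd)=0$, so $c_i(\vd)=0$. Then
$\gamma x_i(\vd)=\nu_i\cdot\nabla V(\vd)=0$, a contradiction.

Hence all summands are multiples of the potentials \eqref{list}. The projection
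of $\vd$ onto each support is a proper Darboux point of the corresponding summand,
with the same $\gamma$. Each summand contributes the eigenvalue $k-1$, and the
free directions contribute $0$.

For a planar potential $x^kv(z)$ with $z=y/x$, put
\[
 g=(1+z^2)v_z-kzv,\qquad h=kv-zv_z .
\]
By \cite[Section~4.2]{SP}, the second eigenvalue is $1+g_z/h$, evaluated at a root
of $g$. For $\Pi_m$, the polynomial $v$ satisfies the Chebyshev equation
$(1+z^2)v_{zz}+3zv_z=m(m+2)v$. This gives $g_z=(k+1)h$, so the eigenvalue is $k+2$.
For $v=16z^3+9z$ we find
\[
 g=3(8z^2+1)(4z^2+3),\qquad \frac{g_z}{h}=-\frac{2(16z^2+7)}{8z^2+3},
\]
so the eigenvalues are $-4=k-1$ and $-7/3$.

Finally, consider $(x^2+4|y|^2)/x^6$. At a Darboux point with $y=0$, the other
eigenvalues all equal $-2=k+2$. If $y\neq0$, the Darboux equations give
$\gamma=8x^{-6}$ and $|y|^2=-x^2/2$. On the plane spanned by $\nu$ and $y$ the
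potential is $4\Pi_2$, and the remaining directions give the eigenvalue $1$. \qed

\section{Applications}\label{sec:appl}

\subsection{Tests that use only the denominator}

Let $k\neq-2$. By Theorem~\ref{thm:local}, the potential $W/U$ is not integrable,
whatever the numerator coprime to $U$, in each of the following cases:
\begin{enumerate}
\item $U$ has a non-isotropic irreducible factor of degree at least two;
\item $U$ has a non-isotropic irreducible factor and $k\geq0$;
\item $U$ has a non-isotropic irreducible factor whose multiplicity is not $-k$,
$-2k-2$ or $6$.
\end{enumerate}
These tests apply in every dimension, and no Darboux point has to be found. For
example, the second one shows that the potential
\[
 q_1^{-5}(147q_1^6+441q_1^4q_2^2+56q_1^2q_2^4+4q_2^6)
\]
is not integrable. It was constructed in \cite[Section~5.3]{SP} to satisfy the
Morales--Ramis conditions.

\subsection{The Jacobi family}

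In \cite[Section~5.1]{SP}, the potentials
\[
 V=q_1^kP_r^{(\alpha,\alpha)}(\rmi q_2/q_1),\qquad
 r=-\tfrac12p\bigl(k(p-1)+2\bigr),\qquad 2\alpha+1=-k-r,
\]
were shown to satisfy the Morales--Ramis conditions. Here $k<0$, $k\neq-2$,
$p\in\mathbb Z$, and $P_r^{(\alpha,\alpha)}$ is a Jacobi polynomial. The case $p=2$
gives $\Pi_r$. For $p\neq2$, non-integrability was suggested there but left
unproved.

Let $r\geq1$. The leading coefficient of the Jacobi polynomial is
$(-k)_r/(2^rr!)\neq0$, so the pole $q_1=0$ has order $r-k$. By
Theorem~\ref{thm:real}, integrability requires $r=-k-2$ or $(k,r)=(-3,3)$. The
first condition reads $(p-2)\bigl(k(p+1)+2\bigr)=0$ with $k\leq-3$, so $p=2$. The
second reads $p(3p-5)=6$, which has no integer solution. Hence a member of this
family with $r\geq1$ is integrable if and only if $p=2$.

\subsection{Sixth-order poles with an isotropic numerator}

For $n\geq3$ the complex list is longer than \eqref{list}. For instance, the
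potentials
\[
 \frac{q_2+\rmi q_3}{q_1^6}\qquad\text{and}\qquad\frac{(q_2+\rmi q_3)^3}{q_1^6}
\]
are integrable, with commuting integrals $H$, $p_2+\rmi p_3$ and \eqref{I0}. Their
$q_1$-motion reduces to the equations $\ddot x=atx^{-7}$ and $\ddot x=at^3x^{-7}$,
which are among the solvable Emden--Fowler equations listed in \cite{PZ}. The
first potential has no planar counterpart: by Theorem~\ref{thm:real}, $q_2/q_1^6$
is not integrable.

\begin{thebibliography}{99}

\bibitem{BCS} A.~Bostan, T.~Combot and M.~Safey El Din. Computing necessary
integrability conditions for planar parametrized homogeneous potentials.
\emph{Proc. ISSAC 2014}; arXiv:1405.5342.

\bibitem{Cmult} T.~Combot. Meromorphically integrable homogeneous potentials with
multiple Darboux points. arXiv:1301.6621.

\bibitem{Cminus} T.~Combot. Integrable planar homogeneous potentials of degree
$-1$ with small eigenvalues. \emph{Ann. Inst. Fourier}, 66:2253--2298, 2016.

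\bibitem{Ctorus} T.~Combot. Rational integrability of trigonometric polynomial
potentials on the flat torus. arXiv:1702.01432.

\bibitem{CMP} T.~Combot, A.~J. Maciejewski and M.~Przybylska. Bi-homogeneity and
integrability of rational potentials. \emph{J. Differential Equations}, 268, 2020.

\bibitem{DGR} B.~Dorizzi, B.~Grammaticos and A.~Ramani. A new class of integrable
systems. \emph{J. Math. Phys.}, 24:2282--2288, 1983.

\bibitem{Le} H.~R. Lewis. Classical and quantum systems with time-dependent
harmonic-oscillator-type Hamiltonians. \emph{Phys. Rev. Lett.}, 18:510--512, 1967.

\bibitem{MP04} A.~J. Maciejewski and M.~Przybylska. Darboux polynomials and first
integrals of natural polynomial Hamiltonian systems. \emph{Phys. Lett. A},
326:219--226, 2004.

\bibitem{MP05} A.~J. Maciejewski and M.~Przybylska. Darboux points and
integrability of Hamiltonian systems with homogeneous polynomial potential.
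\emph{J. Math. Phys.}, 46:062901, 2005.

\bibitem{Me} R.~B. Melrose. Equivalence of glancing hypersurfaces.
\emph{Invent. Math.}, 37:165--191, 1976.

\bibitem{MR} J.~J. Morales-Ruiz and J.-P. Ramis. A note on the non-integrability
of some Hamiltonian systems with a homogeneous potential. \emph{Methods Appl.
Anal.}, 8:113--120, 2001.

\bibitem{O} T.~Oshima. Completely integrable systems associated with classical
root systems. arXiv:math-ph/0502028.

\bibitem{PZ} A.~D. Polyanin and V.~F. Zaitsev. \emph{Handbook of Exact Solutions
for Ordinary Differential Equations}. Second edition, Chapman \& Hall/CRC, 2003.

\bibitem{P09} M.~Przybylska. Darboux points and integrability of homogeneous
Hamiltonian systems with three and more degrees of freedom. \emph{Regul. Chaotic
Dyn.}, 14:263--311, 2009.

\bibitem{SP} M.~Studzi\'nski and M.~Przybylska. Darboux points and integrability
analysis of Hamiltonian systems with homogeneous rational potentials.
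arXiv:1205.4395.

\bibitem{T17} A.~V. Tsiganov. New bi-Hamiltonian systems on the plane.
arXiv:1701.05716.

\bibitem{T21} A.~V. Tsiganov. On integrable systems outside Nijenhuis and
Haantjes geometry. arXiv:2102.10272.

\bibitem{Z} S.~L. Ziglin. Branching of solutions and nonexistence of first
integrals in Hamiltonian mechanics.~I. \emph{Funct. Anal. Appl.}, 16:181--189,
1982.

\end{thebibliography}
\end{document}
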